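# One extra channel suffices for windows scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In windows scheduling, task $i$ must be served at least once in every $a_i$ consecutive time slots, and each channel serves one task per slot. At least $h=\lceil\sum_i 1/a_i\rceil$ channels are needed, and some instances need $h+1$. Bar-Noy and Ladner showed in 2003 that $h+O(\log h)$ channels suffice. We close this gap: $h+1$ channels always suffice, even if each task must stay on one channel, and such a schedule can be found in polynomial time. The proof applies the sort-and-group argument behind Bunte and Lapidoth's Kraft inequality for partitions to blocks of tasks of nearly equal density. It uses no computer search.

## 1. Introduction

An *instance* $I$ is a finite collection of tasks, each with a positive integer *period*. Its *density* is
$$\mu(I)=\sum_{i\in I}\frac1{a_i},$$
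where $a_i$ is the period of task $i$. The instance is *schedulable* if there are pairwise disjoint sets $S_i\subseteq\mathbb Z$ such that $S_i$ meets every window of $a_i$ consecutive integers. This is the one-channel, or *pinwheel*, problem.

Let $H(I)$ be the least number of schedulable parts into which $I$ can be partitioned. This is the number of channels needed when each task stays on one channel. Let $H^*(I)$ be the number needed when tasks may migrate between channels. Counting services in a window whose length is a common multiple of the periods gives
$$\lceil\mu(I)\rceil\le H^*(I)\le H(I). \tag{1}$$

### Previous results

Write $h=\lceil\mu(I)\rceil$.

- Bar-Noy and Ladner [1] proved that $h+O(\log h)$ channels suffice. To my knowledge, the order of this additive term has not been improved, with or without migration.
- Bar-Noy, Ladner and Tamir [2] obtained $h+1$ for the relaxation that ignores timing, namely bin packing with item sizes $1/a_i$. For windows scheduling itself they gave an online algorithm using $h+O(\sqrt h)$ channels.
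- For one channel, Kawamura [8] proved, with computer assistance, that density at most $5/6$ suffices. Gąsieniec et al. [6] showed that density $1-O(A^{-1/2})$ suffices if all periods are at least $A$. Applied channel by channel, these bounds give an additive loss linear in $h$.
- Deciding whether one channel suffices is NP-hard (Kleinberg and Mishra [9]) and, for periods written in binary, PSPACE-complete (Fotakis et al. [5]).

### New results

**Theorem 1.** *Every instance satisfies $H(I)<\mu(I)+1.99$. In particular,*
$$H(I)\le\lceil\mu(I)\rceil+1 .$$
*Given the list of periods in binary, one can compute in polynomial time a description of such a schedule. From it, the task served on any given channel at any given time can be computed in polynomial time.*

The bound $h+1$ is best possible for every $h\ge1$, even with migration, by the following standard example. Take $h-1$ tasks of period 1 and three tasks of periods $2,3,M$, where $M\ge6$. On $h$ channels, these three tasks share one service per slot. If the last is served at time $t$, then the period-2 task must be served at both $t-1$ and $t+1$. The period-3 task then misses a window.

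Theorem 1 therefore determines the worst-case number of channels for every $h$. Together with (1), it has two further consequences.

- Both $H$ and $H^*$ can be approximated in polynomial time with additive error 1. By [5], this is optimal unless $\mathrm P=\mathrm{PSPACE}$.
- Migration never saves more than one channel.

When all periods are large, the slack needed tends to zero, uniformly in the number of channels.

**Theorem 2.** *There is an absolute constant $C$ such that every instance whose periods are all at least $A\ge1$ satisfies*
$$H(I)\le\bigl\lceil\mu(I)+CA^{-1/4}\bigr\rceil .$$

### The method

Bunte and Lapidoth [3, Proposition I.4] proved an analog of Kraft's inequality. Given $n$ items with integer limits $a_i$ and $\mu=\sum 1/a_i$, and any $\alpha>1$, there is a partition into at most $\alpha\mu+\log_\alpha n+2$ parts in which the part containing $i$ has size at most $a_i$. They sort the items by their limits, cut the list into consecutive runs, and charge the loss in each run to the growth of the limits across it. Related grouping arguments appear in [1] and in bin packing [4].

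Serving each part in round-robin order gives a windows schedule, but such schedules cannot achieve a constant additive loss. For the periods $1,\dots,n$, the density is $\ln n+O(1)$. The $j$ parts with the smallest minima contain at most $2^j-1$ tasks, so at least $\log_2(n+1)$ parts are needed.

We apply the sorting argument to different objects. Bundle the tasks of period $a$ into blocks of $\lceil a/d\rceil$ tasks. For $a>N$, the densities of all these blocks lie within $1/N$ of $1/d$. After sorting the blocks by density, we put consecutive ones on a channel using a Beatty sequence. The losses telescope to less than $d/N$, however many channels are filled. With $d$ of order $\sqrt N$, all periods in $(N,2N]$ can be eliminated with loss $O(N^{-1/2})$, and this is summable over powers of two.

The tools in Section 2 are known. Merging and rounding are standard, and our downward sweep is a variant of the folding procedure in [8]. Lemma 3 is a form of the two-period theorem of Holte et al. [7], as extended to real periods by Kawamura [8]. We include proofs, so the paper relies on no outside results.

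## 2. Preliminaries

Say that $S\subseteq\mathbb Z$ has *rate* $\rho$ if, for every $\ell$, every window of $\ell$ consecutive integers contains at least $\lfloor\rho\ell\rfloor$ elements of $S$. A set of rate $\rho$ also has every smaller rate. A set can serve a task of period $a$ exactly when it has rate $1/a$.

Suppose $S=\{\dots<s_0<s_1<\dots\}$ has rate $\rho>0$. To *deal* $S$ into $q$ sets is to partition it according to the index modulo $q$. Each of the $q$ sets has rate $\rho/q$, since a window of length $\ell$ contains at least $\lfloor\lfloor\rho\ell\rfloor/q\rfloor=\lfloor\rho\ell/q\rfloor$ of its elements.

A *block* is a collection of tasks with a common period. By dealing, a set of rate $\rho$ can serve any block of density at most $\rho$.

**Lemma 3.** *Let $c\ge1$ be an integer and $0<\beta\le1/c$. Then $c$ blocks of density at most $\beta$ each, together with one possibly empty block of density at most $1-c\beta$, form a schedulable instance.*

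*Proof.* Put $\gamma=c\beta$ and
$$B=\{t\in\mathbb Z:\lfloor\gamma t\rfloor>\lfloor\gamma(t-1)\rfloor\}.$$
The window $\{s+1,\dots,s+\ell\}$ contains $\lfloor\gamma(s+\ell)\rfloor-\lfloor\gamma s\rfloor$ elements of $B$. This number is $\lfloor\gamma\ell\rfloor$ or $\lceil\gamma\ell\rceil$. So $B$ has rate $\gamma$ and its complement has rate $1-\gamma$. Deal $B$ into $c$ sets of rate $\beta$ for the first $c$ blocks, and use the complement for the last block. ∎

### Operations and costs

For $a\ge2$, put
$$\delta_a=\frac1{a-1}-\frac1a=\frac1{a(a-1)}.$$
We transform instances by three operations.

- **Round.** Lower the period of one task from $a$ to $a-1$. The cost is $\delta_a$.
- **Merge.** Replace $q$ tasks of period $qb$ by one task of period $b$. The cost is $0$.
- **Close a channel.** Remove a schedulable subinstance $S$. The cost is $1-\mu(S)$.

Suppose a sequence of operations turns $I$ into $J$, closes $K$ channels, and has total cost $W$. Then
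$$K+\mu(J)=\mu(I)+W\qquad\text{and}\qquad H(I)\le K+H(J). \tag{2}$$
The identity follows from the definitions of the costs. For the inequality, a schedule that is valid after a rounding was valid before it. A merge is undone, on the same channel, by dealing the slots of the merged task to its $q$ constituents.

To prove the bound in Theorem 1, it is thus enough to turn any instance into the empty one at cost less than $1.99$.

## 3. Sorting and grouping blocks

**Lemma 4.** *Let $N$ and $d\ge2$ be integers with $(d-1)^2\le N$, and put*
$$\beta^*=\frac{N+d}{d(N+1)}.$$
*In any instance whose periods all exceed $N$, one can close channels at total cost at most $(d-1)(\beta^*-1/d)$ so that the remaining tasks consist of*

1. *at most $d-1$ blocks, each of density at most $\beta^*$, and*
2. *at most $(a-1)/d$ further tasks of each period $a$.*

*Proof.* For $a>N$, let $n_a=\lceil a/d\rceil$ and $\beta_a=n_a/a$. Then
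$$\frac1d\le\beta_a\le\frac{a+d-1}{da}\le\beta^*\le\frac1{d-1}. \tag{3}$$
The last inequality is equivalent to $d^2-2d\le N$.

Process the periods that occur in nondecreasing order of $\beta_a$. Keep a buffer of blocks, initially empty, which is carried from one period to the next. At period $a$, repeat the following while at least $n_a$ tasks of period $a$ remain outside the buffer.

- If the buffer holds fewer than $d-1$ blocks, move $n_a$ of these tasks into it as a new block.
- Otherwise, close a channel consisting of the $d-1$ buffered blocks and $a-(d-1)n_a$ further tasks of period $a$. This empties the buffer.

We check that the second step is legal. By (3), $0\le a-(d-1)n_a\le n_a$, so the further tasks are available. Their density is $1-(d-1)\beta_a$. Because of the processing order, every buffered block has density at most $\beta_a$. Hence Lemma 3 applies with $c=d-1$ and $\beta=\beta_a$.

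The process terminates, since each task enters the buffer at most once. At the end, the buffer satisfies (1) of the statement. Outside the buffer there are at most $n_a-1\le(a-1)/d$ tasks of each period $a$.

It remains to bound the cost. Let $b_j$ be the value of $\beta_a$ when the $j$th channel is closed, and let $b_0=1/d$. The buffered blocks on the $j$th channel were created after the previous closing, if there was one. Each therefore has density at least $b_{j-1}$. This channel costs at most
$$1-(d-1)b_{j-1}-\bigl(1-(d-1)b_j\bigr)=(d-1)(b_j-b_{j-1}).$$
These bounds telescope to at most $(d-1)(\beta^*-1/d)$. ∎

## 4. Periods above 64

Define
$$\sigma(N)=\sum_{\substack{N<a\le2N\\ \gcd(a,6)=1}}\frac1a .$$

**Lemma 5.** *Let $N$ and $d\ge2$ be integers with $(d-1)^2\le N$. An instance with periods at most $2N$ can be turned into one with periods at most $N$ at cost at most*
$$\frac{d-1}{N}+\frac{\sigma(N)}d+\sum_{N<a\le2N}\delta_a+\sum_{\substack{N<a\le2N\\ a\equiv3\ (\mathrm{mod}\ 6)}}\delta_a .$$
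*Every period created in the process exceeds $N/3$.*

*Proof.* Apply Lemma 4 to the tasks whose periods exceed $N$ and are coprime to 6. Then round, once, every task in the at most $d-1$ leftover blocks. Rounding a block of period $a$ and density at most $\beta^*$ costs at most $\beta^*/(a-1)\le\beta^*/N$. The cost so far is at most
$$(d-1)\Bigl(\beta^*-\frac1d+\frac{\beta^*}N\Bigr)=\frac{d-1}N .$$
These roundings create only even periods. So each period $a\in(N,2N]$ coprime to 6 now has at most $(a-1)/d$ tasks.

Next sweep through $a=2N,2N-1,\dots,N+1$, treating the tasks whose current period is $a$ as follows.

- If $a$ is even, merge pairs as long as possible and round the remaining task, if any. This costs at most $\delta_a$.
- If $a\equiv3\pmod6$, merge triples as long as possible and round the remaining tasks. This costs at most $2\delta_a$.
- If $\gcd(a,6)=1$, round all the tasks.

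All merges produce periods in $(N/3,N]$. In the third case, therefore, the only tasks that the sweep has added to period $a$ came from rounding at the even period $a+1$. There is at most one such task. The cost in the third case is thus at most
$$\Bigl(\frac{a-1}d+1\Bigr)\delta_a=\frac1{da}+\delta_a .$$
Summing over $a$ proves the lemma. ∎

**Lemma 6.** *If $N\ge64$ is a power of two, then $\sigma(N)<0.24$.*

*Proof.* Both $N$ and $2N$ are even and not divisible by 6. So the integers in $(N,2N]$ coprime to 6 form complete pairs $m-1,m+1$, where $6\mid m$ and $N+2\le m\le2N-2$. For each pair,
$$\frac1{m-1}+\frac1{m+1}=\frac2m\sum_{i\ge0}m^{-2i}\le\frac2m\sum_{i\ge0}\frac{9^i}{2i+1}\,m^{-2i}=\frac13\ln\frac{m+3}{m-3}.$$
The logarithms telescope, giving
$$\sigma(N)\le\frac13\ln\frac{2N+1}{N-1}\le\frac13\ln\frac{129}{63}\le\frac13\Bigl(\ln2+\frac1{42}\Bigr)<0.24 .\qquad∎$$

**Proposition 7.** *Every instance can be turned into one with periods at most 64 at cost at most*
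$$0.3875+\sum_{a>64}\delta_a+\sum_{\substack{a>64\\ a\equiv3\ (\mathrm{mod}\ 6)}}\delta_a .$$

*Proof.* Apply Lemma 5 for decreasing powers of two $N$, starting high enough and ending with $N=64$. Use the parameters
$$(N,d)=(64\cdot4^i,\ 4\cdot2^i)\quad\text{and}\quad(N,d)=(128\cdot4^i,\ 6\cdot2^i),\qquad i\ge0. \tag{4}$$
In both cases $d^2\le N$. The sum of $1/N$ over all these values is $1/32$. By Lemma 6, the terms $(d-1)/N+\sigma(N)/d$ sum to at most
$$\sum_{i\ge0}2^{-i}\Bigl(\frac1{16}+0.06+\frac3{64}+0.04\Bigr)-\frac1{32}=0.3875 .\qquad∎$$

## 5. Periods up to 64

For small periods we use the case $d=2$ of the grouping idea, carried out during the sweep. Let $q(a)$ denote the least prime factor of $a$.

**Proposition 8.** *An instance with periods at most 64 can be turned into the empty instance at cost at most*
$$1-\frac1{122}+\sum_{\substack{5\le p\le61\\ p\text{ prime}}}\frac{p-3}2\,\delta_p+\sum_{\substack{4\le a\le64\\ a\text{ composite}}}\bigl(q(a)-1\bigr)\delta_a .$$

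*Proof.* We keep a buffer, initially empty, that holds at most one block. This block consists of $(b+1)/2$ tasks of some prime period $b\ge5$. Buffered tasks are neither merged nor rounded.

*The sweep.* Process $a=64,63,\dots,4$.

At a composite $a$, merge groups of $q(a)$ tasks as long as possible and round the rest. This costs at most $(q(a)-1)\delta_a$.

At a prime $p$, first merge groups of $p$ tasks as long as possible. Let $k\le p-1$ be the number of tasks of period $p$ that remain. Perform exactly one of the following steps.

- If the buffer is occupied and $k\ge(p-1)/2$, close a channel consisting of the buffered block and $(p-1)/2$ tasks of period $p$.
- If the buffer is empty and $k\ge(p+1)/2$, move $(p+1)/2$ tasks of period $p$ into it.
- Otherwise, do nothing.

Then round all remaining unbuffered tasks of period $p$.

The closing is legal by Lemma 3 with $c=1$ and $\beta=(p+1)/(2p)$. Indeed, the buffered block has period $b>p$, so its density $(b+1)/(2b)$ is less than $\beta$.

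Inspecting the cases shows that the number of tasks rounded at $p$ is at most
$$\begin{cases}(p-3)/2&\text{if the buffer is occupied after step }p,\\ (p-1)/2&\text{if it is empty after step }p.\end{cases} \tag{5}$$

*Charging.* For a prime $r\ge5$, let $r^-$ be the preceding prime and put
$$\Delta_r=\frac1{2r^-}-\frac1{2r}\ \ge\ \frac1{r(r-2)}\ >\ \delta_r .$$
A channel that joins a buffered block of period $b$ to $(p-1)/2$ tasks of odd prime period $p<b$ costs
$$1-\frac{b+1}{2b}-\frac{p-1}{2p}=\frac1{2p}-\frac1{2b}=\sum_{\substack{p<r\le b\\ r\text{ prime}}}\Delta_r . \tag{6}$$
A channel holding that block alone costs
$$1-\frac{b+1}{2b}=\frac13+\sum_{\substack{3<r\le b\\ r\text{ prime}}}\Delta_r . \tag{7}$$

Charge $\Delta_r$ to each prime $r\ge5$ after whose step the buffer is occupied. A block of period $b$ occupies the buffer from step $b$ until its channel is closed. These charges therefore pay for all of (6), and for all but $1/3$ of (7).

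By (5) and $\Delta_p>\delta_p$, the rounding cost and the charge at a prime $p\ge5$ together are at most
$$\frac{p-3}2\,\delta_p+\Delta_p ,$$
whether or not the buffer is occupied afterwards. Moreover,
$$\sum_{\substack{5\le p\le61\\ p\text{ prime}}}\Delta_p=\frac16-\frac1{122}.$$

*Finishing.* After the sweep, all unbuffered tasks have period 1, 2 or 3. Merge pairs of period 2 and triples of period 3 as long as possible. Close a channel for each task of period 1, at cost 0. If the buffer is occupied and a task of period 3 remains, close a channel with the buffered block and that task. This is (6) with $p=3$, and it has been paid for.

What remains is at most one task of period 2, together with one of the following:

- (a) a buffered block and no task of period 3;
- (b) two tasks of period 3 and no buffered block;
- (c) at most one task of period 3 and no buffered block.

In cases (a) and (b), give the block or the two tasks their own channel, at unpaid cost $1/3$. Give the period-2 task, if present, another channel at cost $1/2$. In case (c), whatever remains fits on one channel, at cost at most $2/3$.

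So finishing adds at most $5/6$. Since $\frac56+\frac16-\frac1{122}=1-\frac1{122}$, the proposition follows. ∎

## 6. Proof of Theorem 1

### The bound

Apply Proposition 7 and then Proposition 8. In the sum of their bounds, collect one copy of $\delta_a$ for every $a\ge4$. These copies sum to $1/3$. The total cost $W$ therefore satisfies
$$W\le\Bigl(1-\frac1{122}\Bigr)+\frac13+0.3875+T+Q+P,$$
where
$$T=\sum_{\substack{a\ge9\\ a\equiv3\ (\mathrm{mod}\ 6)}}\delta_a,\qquad Q=\sum_{a\in\{25,35,49,55\}}\bigl(q(a)-2\bigr)\delta_a,\qquad P=\sum_{\substack{7\le p\le61\\ p\text{ prime}}}\frac{p-5}{2p(p-1)} .$$
Here $25,35,49,55$ are the composite numbers up to 64 that are coprime to 6.

For $a\ge15$ we have $\delta_a\le\frac16\bigl(\frac1{a-4}-\frac1{a+2}\bigr)$. Hence
$$T\le\frac1{72}+\frac1{66}<0.0291 .$$
Next,
$$Q=\frac3{600}+\frac3{1190}+\frac5{2352}+\frac3{2970}<0.0107 .$$
The table lists the fifteen terms of $P$. Each "bound" is the term multiplied by $10^4$ and rounded up.

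| $p$ | term | bound | $p$ | term | bound | $p$ | term | bound |
|---|---|---|---|---|---|---|---|---|
| 7 | 1/42 | 239 | 23 | 9/506 | 178 | 43 | 19/1806 | 106 |
| 11 | 3/110 | 273 | 29 | 12/812 | 148 | 47 | 21/2162 | 98 |
| 13 | 4/156 | 257 | 31 | 13/930 | 140 | 53 | 24/2756 | 88 |
| 17 | 6/272 | 221 | 37 | 16/1332 | 121 | 59 | 27/3422 | 79 |
| 19 | 7/342 | 205 | 41 | 18/1640 | 110 | 61 | 28/3660 | 77 |

The bounds sum to $1195+697+448=2340$, so $P\le0.2340$. Altogether,
$$W<0.9919+0.3334+0.3875+0.0291+0.0107+0.2340=1.9866 .$$
By (2) with $J$ empty, $H(I)\le\mu(I)+W<\mu(I)+1.99$. Since $H(I)$ is an integer, $H(I)\le\lceil\mu(I)\rceil+1$.

### The algorithm

Suppose there are $n$ tasks, with periods at most $2^L$. No operation increases the number of tasks or the largest period. Lemma 5 is used at most $L$ times. Each use of Lemma 4 takes one sort and $O(n)$ buffer steps.

In the sweep of Lemma 5, skip the periods that do not occur. If the current period has exactly one task, perform its successive roundings in one step: lower it to the next period that occurs, or to $N$ if that is larger. If the current period has at least two tasks, then within two steps either a merge occurs or the sweep ends, because one of any two consecutive periods is even. There are fewer than $n$ merges, so each sweep takes $O(n)$ steps. Proposition 8 involves only 64 periods. The whole construction thus takes time polynomial in $n$ and $L$.

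Every channel we close has the form in Lemma 3, with rational $\beta$. For each channel, output $c$, $\beta$, the blocks, and the forest of merges that produced their tasks.

To find the task served at time $t$, test whether $t$ lies in the set $B$ of Lemma 3. The map $t\mapsto\lfloor\gamma t\rfloor$ numbers the elements of $B$ consecutively, and $t\mapsto t-\lfloor\gamma t\rfloor$ does the same for its complement. Dealing into $q$ sets sends element number $j$ to set $j\bmod q$, where it has number $\lfloor j/q\rfloor$. Following these divisions through the blocks and down the merge forest identifies the task, or an idle slot, in polynomial time. ∎

## 7. Proof of Theorem 2

For $A<256$, the claim follows from Theorem 1 provided $C\ge4$. So assume $A\ge256$, and let $N\ge64$ be the power of two with $A/8<N\le A/4$. All implied constants below are absolute.

First apply Lemma 5 repeatedly, with the parameters (4), to eliminate all periods above $4N$. Eliminating a range $(N',2N']$ costs $O(N'^{-1/2})$, so the total cost is $O(N^{-1/2})$. By the last assertion of Lemma 5, all periods now lie in $(N,4N]$.

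Next apply Lemma 4 to the whole remaining instance, with $d=\lfloor\sqrt N\rfloor$. This costs at most $d/N\le N^{-1/2}$. By (3), the leftover blocks have total density at most 1. The other tasks contribute less than $1/d$ for each of the $3N$ possible periods. The remaining instance $J$ therefore has density
$$M\le1+3N/d=O(\sqrt N).$$
If $K$ channels have been closed so far, then (2) gives $K+M=\mu(I)+O(N^{-1/2})$.

Finally, let $D=\lceil N^{1/4}\rceil\le N/2$. Form $J'$ from $J$ by replacing each period $a$ with $\lfloor a/D\rfloor$. Since $\lfloor a/D\rfloor\ge(a/D)(1-D/N)$, we have
$$\mu(J')\le DM\,(1+2D/N).$$
By Theorem 1, $J'$ can be scheduled on fewer than $\mu(J')+2$ channels. Interleave these channels in groups of at most $D$, giving each member of a group one residue class of time modulo $D$ on a common channel. A window of $a$ slots contains at least $\lfloor a/D\rfloor$ consecutive slots of each member. The result is therefore a valid schedule for $J$, and
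$$H(J)\le\Bigl\lceil M+\frac{2MD}N+\frac2D\Bigr\rceil\le\bigl\lceil M+O(N^{-1/4})\bigr\rceil .$$
Since $K$ is an integer, (2) gives
$$H(I)\le K+H(J)\le\bigl\lceil\mu(I)+O(A^{-1/4})\bigr\rceil .\qquad∎$$
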